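\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cH}{{\cal H}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{{\rm P}}
\newcommand{\av}{\overline{\rho}}

\begin{document}
\title{Exact trade-off between error and coding length\\ in quantum universal variable-length source coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal variable-length code of Hayashi and Matsumoto attains the optimal overflow exponent, but its error vanishes slowly.
We determine how much coding length a small error costs.
For codes with error $c/n$ on every source, we give the optimal overflow exponent as an explicit function of $c$.
It follows that the Hayashi--Matsumoto exponent is compatible with error $\eta_n$ if and only if $n\eta_n\to\infty$.
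For a redundancy $r$ with $\sqrt n\ll r\ll n$, the optimal error near a generic pure-state source is asymptotic to $\pi^2nW/(2r^2)$, where $W$ is an explicit variance.
Finally, no universal code attaining the entropy rate has exponentially small error on any source of two or more pure states.
\end{abstract}
\maketitle

\section{Introduction}
By the work of Schumacher and Jozsa \cite{Sch}, $n$ signals drawn independently from a known ensemble $p$ can be stored in about $nH(\av_p)$ nats, where $\av_p$ is the average state.
Jozsa et al.\ \cite{JH} showed that an upper bound on the entropy is all one needs to know about $p$.
Without such a bound, the encoder has to choose the length after inspecting the input.
Classically this is harmless.
In the quantum case the choice is a measurement, and it disturbs the signals.

Hayashi and Matsumoto \cite{HM,HM2} overcame this difficulty with a coarse measurement of the Young index.
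The error of their code vanishes for every source, and the probability that its length exceeds $nR$ decays with the best possible exponent.
Their converse does not involve the speed at which the error vanishes.
If the length may exceed $nH(\av_p)$ by $r$, their estimate gives an error $O(\sqrt{n\log n}/r)$.
They also showed that the error of their own code is not exponentially small, and suggested that this holds for all codes.

Efficient codes were given by Jozsa and Presnell \cite{JP} and by Bennett, Harrow and Lloyd \cite{BHL}.
The latter match the above trade-off up to logarithms and ask whether the trade-off of their measurement is optimal.
Recently, Bergh and LaRacuente \cite{BL} showed that measuring the rate decoheres a mixture of two i.i.d.\ sources, so that a variable rate gains nothing there.
For i.i.d.\ sources themselves, we know of no earlier quantitative lower bound on the error that applies to all universal codes.

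This paper determines the trade-off, including its constants, in two regimes.
When the error is $c/n$, we find the optimal overflow exponent.
The result of \cite{HM} for the family of all sources is the limit $c\to\infty$.
When the redundancy $r$ lies between $\sqrt n$ and $n$, we find the optimal error, which is of order $n/r^2$.
Up to logarithms, this is the square of the error in \cite{HM,BHL}.
We also prove the impossibility suggested in \cite{HM}.

Several ingredients come from earlier work.
The use of the Young index is due to Keyl and Werner \cite{KW} and to \cite{HM}.
Smooth pointers for additive observables were studied by Lloyd and Slotine \cite{LS}.
A disturbance of order $n/r^2$ for a pointer of width $r$ is reported in \cite{BHL}, and the corresponding trace-distance bound is proven by Aaronson and Rothblum \cite{AR}.
Limits on gentle measurements under other criteria appear in \cite{AR,BJS,SKU}.
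The sine and Airy profiles that occur below are familiar from phase estimation \cite{GDWB,BHZW}.
Our contributions are the exact formulas and the converses for arbitrary codes.
The converses rest on an information--disturbance inequality with a sharp leading term (Lemma \ref{L:info}).

Section \ref{s2} summarizes the setting, and Section \ref{s3} states the results.
The codes are constructed in Section \ref{s4}, and their optimality is proven in Section \ref{s5}.
Section \ref{s6} discusses the assumptions.
The longer estimates are in the appendices.

\section{Summary of quantum universal variable-length source coding}\label{s2}
Let $\cH=\mathbb{C}^d$ with $d\ge2$. Logarithms are natural.
A \emph{source} $p$ is a finitely supported probability on the density operators on $\cH$.
It is \emph{pure} if all its signal states are pure.
We write $\av_p$ for its average state and $\bp=(p_1\ge\dots\ge p_d)$ for the spectrum of $\av_p$.
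The source emits $\sigma=\rho_1\otimes\dots\otimes\rho_n$ with probability $p^n(\sigma)$.

A \emph{code} consists, for each $n$, of a finite set $\Omega_n$, an instrument $\{{\bf E}_\omega\}_{\omega\in\Omega_n}$ whose element ${\bf E}_\omega$ maps states on $\cH^{\otimes n}$ to operators on a space $\cH_\omega$, and decoding channels ${\bf D}_\omega$.
None of these may depend on the source.
As in \cite{HM}, the coding length and the average error are
\begin{align*}
\ell_n(\omega)&:=\log|\Omega_n|+\log\dim\cH_\omega,\\
\epsilon_{n,p}&:=\Ex_\sigma\sum_\omega \Tr{\bf E}_\omega(\sigma)\;
b^2\!\left(\sigma,\frac{{\bf D}_\omega\circ{\bf E}_\omega(\sigma)}{\Tr{\bf E}_\omega(\sigma)}\right),
\qquad b^2(\rho,\rho'):=1-\Tr\bigl|\sqrt\rho\sqrt{\rho'}\bigr|.
\end{align*}
The outcome has the distribution $\Prob_{n,p}(\omega)=\Tr{\bf E}_\omega(\av_p^{\otimes n})$, which depends on $p$ only through $\av_p$.

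Bold letters denote probability vectors on $\{1,\dots,d\}$, with entropy $H$ and relative entropy $D$.
Throughout, $0<R<\log d$.
Hayashi and Matsumoto construct a code with $\sup_p\epsilon_{n,p}\to0$ whose overflow probability $\Prob_{n,p}\{\ell_n\ge nR\}$ has the exponent
\begin{align*}
E_\infty(R,\bp):=\min\{D(\bq\|\bp)\mid H(\bq)\ge R\}.
\end{align*}
They prove that this exponent is optimal among codes whose error vanishes for all sources.

\section{Trade-off between the error and the coding length}\label{s3}
We begin with errors of order $1/n$.
Let $\Theta(\bq,\bq'):=\arccos\sum_i\sqrt{q_iq_i'}$ be the Bhattacharyya angle, which is half the Fisher--Rao distance.
For $0<c<\infty$ define
\begin{align}
\delta_R(\bq):=\min_{\bq':H(\bq')\ge R}\Theta(\bq,\bq'),\qquad
a_c:=\frac{\pi}{\sqrt{32c}},\qquad
E_c(R,\bp):=\min_{\bq:\,\delta_R(\bq)\le a_c}D(\bq\|\bp).\label{Ec}
\end{align}

\begin{thm}\label{T1}
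For any $c$ and $R$ there is a code such that $\limsup n\sup_p\epsilon_{n,p}\le c$ and, for every source $p$,
\begin{align*}
\liminf\frac{-1}{n}\log\Prob_{n,p}\{\ell_n\ge nR\}\ge E_c(R,\bp).
\end{align*}
\end{thm}

\begin{thm}\label{T2}
If a code satisfies $\limsup n\sup_{q\ {\rm pure}}\epsilon_{n,q}\le c$, then for every $R$ and every source $p$ with invertible $\av_p$,
\begin{align*}
\limsup\frac{-1}{n}\log\Prob_{n,p}\{\ell_n\ge nR\}\le E_c(R,\bp).
\end{align*}
\end{thm}

For example, let $d=2$, put $\bq_\beta:=(\cos^2\beta,\sin^2\beta)$, and let $\bp=\bq_\beta$ and $R=H(\bq_{\beta_R})$ with $0<\beta<\beta_R<\pi/4$.
The optimal exponent is $D(\bq_{\beta_R-a_c}\|\bq_\beta)$ if $a_c<\beta_R-\beta$, and is zero otherwise.

\begin{cor}\label{C1}
Let $\av_p$ be invertible, let $R>H(\av_p)$, and let $\eta_n>0$.
A code with $\sup_q\epsilon_{n,q}\le\eta_n$ for large $n$ and overflow exponent $E_\infty(R,\bp)$ exists if and only if $n\eta_n\to\infty$.
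In that case a single code attains $E_\infty$ for all rates and all sources.
\end{cor}

Next we consider a sublinear redundancy.
Fix a sequence $r_n$ with $r_n/\sqrt n\to\infty$ and $r_n/n\to0$, and put
\begin{align*}
u_n:=\frac{\ell_n-nH(\av_p)}{r_n},\qquad
W(p):=\sum_\rho p(\rho)\Var_\rho(\log\av_p),
\end{align*}
where $\Var_\rho(A):=\Tr\rho A^2-(\Tr\rho A)^2$ and the logarithm is taken on the support.
The quantity $W(p)$ is at most the varentropy $V(\av_p):=\Var_{\av_p}(\log\av_p)$, which is bounded in terms of $d$.

\begin{thm}\label{T3}
Let $f\ge0$ be a Lipschitz function on $\mathbb{R}$ with compact support in $[0,\infty)$ and $\int f^2=1$.
There is a code with the following properties for every source $p$.
\begin{itemize}
\item[(i)] With $o(1)$ uniform in $p$,
\begin{align}
\epsilon_{n,p}\le\left(\frac{W(p)}{2}\int f'^2+o(1)\right)\frac{n}{r_n^2}.\label{err2}
\end{align}
\item[(ii)] The variable $u_n$ converges in distribution to the density $f^2$, and $\Ex(u_n)_+\to\int xf(x)^2dx$.
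\item[(iii)] For every $R$, $\liminf\frac{-1}{n}\log\Prob_{n,p}\{\ell_n\ge nR\}\ge E_\infty(R,\bp)$.
\end{itemize}
\end{thm}

We call a pure source \emph{rigid} if the only operators having all its signal vectors as eigenvectors are the scalars.
This holds whenever the signals include $d+1$ vectors in general position.
A rigid source has an invertible average state, and $W(p)>0$ unless $\av_p=I/d$.
A neighborhood of a pure source consists of the pure sources obtained by slightly changing its weights and signal vectors.

\begin{thm}\label{T4}
Let $p$ be rigid with $W(p)>0$, and let $U$ be a neighborhood of $p$.
Suppose that a code satisfies $\limsup r_n^2\epsilon_{n,q}/n\le c<\infty$ for each $q\in U$.
\begin{itemize}
\item[(a)] If $\Prob_{n,q}\{u_n>1\}\to0$ for each $q\in U$, then $c\ge\frac{\pi^2}{2}W(p)$.
\item[(b)] If $\limsup\Ex(u_n)_+\le1$ for each $q\in U$, then $c\ge\frac{2|z_1|^3}{27}W(p)$, where $z_1=-2.338\ldots$ is the first zero of the Airy function.
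\item[(c)] If $u_n$ converges in distribution to the same law for each $q\in U$, then this law has a density $f^2$, where $f$ is in the Sobolev space $H^1(\mathbb{R})$ and vanishes on $(-\infty,0]$, and $c\ge\frac{W(p)}{2}\int f'^2$.
\end{itemize}
\end{thm}

Since $W$ is continuous at $p$, Theorem \ref{T3} shows that these constants are optimal as $U$ shrinks.
For (a), take $f(x)=\sqrt2\sin\pi x$ on $[0,1]$.
For (b), take cutoffs of ${\rm Ai}(2|z_1|x/3+z_1)$ on $[0,\infty)$, rescaled to have norm one and mean one.

The last theorem concerns each individual source.

\begin{thm}\label{T5}
Suppose that for every source $q$ a code satisfies $\epsilon_{n,q}\to0$ and $\Prob_{n,q}\{\ell_n\ge n(H(\av_q)+\delta)\}\to0$ for all $\delta>0$.
Then $\lim\frac1n\log\epsilon_{n,p}=0$ for every pure source $p$ with at least two distinct signal states.
\end{thm}

\section{Construction of the codes}\label{s4}
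We use the Schur--Weyl decomposition $\cH^{\otimes n}=\bigoplus_\lambda{\cal U}_\lambda\otimes{\cal V}_\lambda$.
Here $\lambda$ is the Young index, and ${\cal U}_\lambda$ and ${\cal V}_\lambda$ carry the unitary and the symmetric group, respectively.
A function of $\lambda$ is identified with the operator that takes this value on each block.
With $N_n:=(n+1)^{d^2}$, we have (Appendix \ref{A})
\begin{align}
\dim\bigoplus_{\lambda:\,nH(\lambda/n)\le k}{\cal U}_\lambda\otimes{\cal V}_\lambda\le N_ne^k,\qquad
\Prob\{\lambda/n\in S\}\le N_n\exp\Bigl(-n\inf_{\bq\in S}D(\bq\|\bp)\Bigr),\label{type}
\end{align}
where the probability refers to $\av_p^{\otimes n}$.
Both codes have the form ${\bf E}_\omega(\sigma)=K_\omega\sigma K_\omega$, where the $K_\omega$ are nonnegative functions of $\lambda$ with $\sum_\omega K_\omega^2=I$.
The space $\cH_\omega$ contains the range of $K_\omega$, and the decoder embeds this range back into $\cH^{\otimes n}$.

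\subsection{The code of Theorem \ref{T1}}
The encoder rotates a two-valued pointer from ``short'' to ``long'' as the spectrum approaches the set $\{H\ge R\}$.
Fix a small $t>0$ and a smooth permutation-invariant probability density $m$ with compact support in the interior of the simplex.
Define
\begin{align*}
\alpha_0(\bq)&:=\min\Bigl\{\frac\pi2,\ \sqrt{8c}\,\bigl(a_c+2t-\delta_R(\bq)\bigr)_+\Bigr\},\\
\alpha(\bq)&:=\int\alpha_0(\bq\cos^2t+{\bf w}\sin^2t)\,m({\bf w})\,d{\bf w}.
\end{align*}
Being a convolution with a smooth kernel, $\alpha$ is smooth on the closed simplex.
It is also permutation invariant.
The map $\bq\mapsto\bq\cos^2t+{\bf w}\sin^2t$ does not increase $\Theta$, by the Cauchy--Schwarz inequality, and it moves each point by at most $t$.
Since $\sqrt{8c}\,a_c=\pi/2$, we obtain
\begin{align}
|\alpha(\bq)-\alpha(\bq')|\le\sqrt{8c}\,\Theta(\bq,\bq'),\qquad
\alpha(\bq)=\begin{cases}\pi/2&\text{if }\delta_R(\bq)\le t,\\ 0&\text{if }\delta_R(\bq)\ge a_c+3t.\end{cases}\label{alpha}
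\end{align}

Let $\Omega_n:=\{0,1\}$, $K_0:=\cos\alpha(\lambda/n)$ and $K_1:=\sin\alpha(\lambda/n)$.
Take $\cH_0$ to be the range of $K_0$ (one-dimensional if $K_0=0$), and $\cH_1:=\cH^{\otimes n}$.
On the compact set $\{\delta_R\ge t\}$ the entropy is bounded away from $R$ from below.
Hence (\ref{type}) gives $\ell_n(0)<nR$ for large $n$.
An overflow then requires $\alpha(\lambda/n)>0$, so that
\begin{align}
\Prob_{n,p}\{\ell_n\ge nR\}\le N_n\exp\Bigl(-n\min_{\delta_R(\bq)\le a_c+3t}D(\bq\|\bp)\Bigr).\label{over1}
\end{align}
In Appendix \ref{B} we prove, for each fixed $t$, that
\begin{align}
\limsup n\sup_p\epsilon_{n,p}\le c.\label{err1}
\end{align}
By compactness and lower semicontinuity, the minimum in (\ref{over1}) tends to $E_c(R,\bp)$ as $t\to0$.
The value of $n$ from which (\ref{over1}) holds does not depend on the source.
Letting $t=t_n$ tend to zero slowly enough therefore preserves (\ref{over1}) and (\ref{err1}), and proves Theorem \ref{T1}.

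\subsection{The code of Theorem \ref{T3}}
Write $r=r_n$, and let $f$ be supported in $[0,s]$.
Put
\begin{align*}
X:=\lceil nH(\lambda/n)\rceil,\qquad
\Gamma:=\sum_{j\in\mathbb{Z}}f(j/r)^2=r(1+o(1)),\qquad
K_k:=\Gamma^{-1/2}f\Bigl(\frac{k-X}{r}\Bigr),
\end{align*}
where $k\in\Omega_n:=\{0,\dots,\lceil n\log d\rceil+\lceil sr\rceil\}$.
Since $X$ is an integer, $\sum_kK_k^2=I$.
The operator $K_k$ vanishes where $X>k$.
By (\ref{type}) we may take $\dim\cH_k=\lceil N_ne^k\rceil$, and then $\ell_n=k+O(\log n)$.

The outcome is distributed as $X+J$, where $J$ is independent of $X$ and $\Prob\{J=j\}=f(j/r)^2/\Gamma$.
By (\ref{momX}) below, $\Ex|X-nH(\av_p)|=O(\sqrt n)=o(r)$.
This gives (ii).
Since $\ell_n\le nH(\lambda/n)+sr+O(\log n)$ and $r=o(n)$, property (iii) follows from (\ref{type}) and lower semicontinuity.
Inequality (\ref{err2}) is proven in Appendix \ref{B}.

The code can be adapted to a family of sources whose spectra form a closed set $S$, as is done in \cite{HM}.
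Let $\Pi$ project onto the blocks with $\lambda/n$ within $\ell^1$-distance $n^{-1/4}$ of $S$.
Replace $K_k$ by $K_k\Pi$, and add an outcome $I-\Pi$ for which no quantum state is sent.
For a source in the family, the new outcome has probability $\beta\le N_ne^{-\sqrt n/2}$, by (\ref{type}) and Pinsker's inequality.
By (\ref{ab}) below, one minus the error is the average inner product of the vectors $(\Tr\sigma K_k)_k$ and $(\sqrt{\Tr\sigma K_k^2})_k$, which have norm at most one.
On average they change in norm by at most $\beta$ and $\sqrt\beta$.
Thus (\ref{err2}) persists on the family, and the exponent becomes at least $\min\{D(\bq\|\bp)\mid\bq\in S,\ H(\bq)\ge R\}$, the value obtained in \cite{HM}.

\section{Optimality of the trade-off}\label{s5}
Let $p$ be a pure source with signal vectors $\psi_x$ and average state $\rho$.
For an operator $K$ on $\cH$ define
\begin{align*}
Q(K):=\Ex_x\left[\|K\psi_x\|^2-|\langle\psi_x|K|\psi_x\rangle|^2\right].
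\end{align*}
Define $Q_n$ in the same way for the product ensemble on $\cH^{\otimes n}$.
Rigidity means that $Q$ vanishes only on the scalars.

Given any code, let $L_j$ be the Kraus operators of all the maps ${\bf D}_\omega\circ{\bf E}_\omega$, so that each $j$ determines an outcome $\omega(j)$.
For an input $\psi$, let $b_\omega$ and $a_\omega^2$ be the sums of $\|L_j\psi\|^2$ and of $|\langle\psi|L_j|\psi\rangle|^2$ over the $j$ with $\omega(j)=\omega$.
The outcome $\omega$ contributes $b_\omega-a_\omega\sqrt{b_\omega}\ge(b_\omega-a_\omega^2)/2$ to the error.
Therefore
\begin{align}
\sum_jQ_n(L_j)\le2\epsilon_{n,p}.\label{Qeps}
\end{align}

We need two lemmas, both proven in Appendix \ref{C}.
The first is a variable-length form of the usual converse of Schumacher's theorem (cf.\ \cite{H02}).

\begin{lem}\label{L:short}
For every code, every pure source $p$ and every $s>0$,
\begin{align*}
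\Prob_{n,p}\{\ell_n\le nH(\av_p)-2s\}\le2\epsilon_{n,p}+2e^{-s}+2nV(\av_p)/s^2.
\end{align*}
\end{lem}

The second bounds the response of the outcome to a change of the average state.

\begin{lem}\label{L:info}
Let $p$ be rigid with average state $\rho$, and let $\Delta$ be a traceless Hermitian operator.
Let $\gamma$ be the least constant such that $|\Tr K\Delta|^2\le\gamma\,Q(K)$ for all $K$.
Then for every code, every $n$ and every $\phi:\Omega_n\to\mathbb{R}$,
\begin{align*}
\left|\frac{d}{d\theta}\sum_\omega\phi(\omega)\Tr{\bf E}_\omega\bigl((\rho+\theta\Delta)^{\otimes n}\bigr)\right|_{\theta=0}
\le\sqrt{8n\gamma\,\epsilon_{n,p}\,\Ex\phi^2}+C\|\phi\|_\infty\sqrt n\,\epsilon_{n,p}^{3/4},
\end{align*}
where $\Ex$ refers to $\Prob_{n,p}$.
The constants $\gamma$ and $C$ are finite, depend only on $(p,\Delta)$, and are continuous in $\Delta$ and in the weights and vectors of the rigid source $p$.
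\end{lem}

\subsection{Proof of Theorem \ref{T2}}
Let $e_1,\dots,e_d$ be an eigenbasis of $\av_p$.
For $\bq$ with positive entries, consider the uniform ensemble of the vectors
\begin{align*}
\psi_x=\sum_i\zeta^{x_i}\sqrt{q_i}\,e_i,\qquad x\in\{0,1,2\}^d,\quad\zeta=e^{2\pi\sqrt{-1}/3}.
\end{align*}
Its average state is ${\rm diag}(\bq)$.
The characters $\zeta^{x_j-x_i}$ with $i\ne j$ are distinct and nontrivial, so
\begin{align*}
Q(K)=\sum_iq_i\Bigl|K_{ii}-\sum_jq_jK_{jj}\Bigr|^2+\sum_{i\ne j}q_j(1-q_i)|K_{ij}|^2.
\end{align*}
Hence this source is rigid.
For a traceless $\Delta={\rm diag}(\dot\bq)$, the Cauchy--Schwarz inequality gives $\gamma\le\sum_i\dot q_i^2/q_i$.

Now take $\bq$ and $\bq'$ with positive entries such that $H(\bq')>R$ and $a:=\Theta(\bq',\bq)<a_c$.
Join $\sqrt{\bq'}$ to $\sqrt\bq$ by the great-circle arc $\sqrt{\bq(\theta)}$, $0\le\theta\le a$, at unit speed.
The arc has positive entries and satisfies $\sum_i\dot q_i^2/q_i=4$.
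Let $P_n(\theta)$ be the overflow probability for the average state ${\rm diag}(\bq(\theta))$.
Apply Lemma \ref{L:info} to the above ensembles, with $\phi$ equal to the indicator of overflow minus its mean.
The remainder is $O(n^{-1/4})$, so uniformly in $\theta$,
\begin{align*}
|P_n'|\le\sqrt{32c\,P_n(1-P_n)}+o(1).
\end{align*}

For $0<\eta<1/2$ put $\tilde P_n:=\eta+(1-2\eta)P_n$.
Then $\tilde P_n(1-\tilde P_n)=\eta(1-\eta)+(1-2\eta)^2P_n(1-P_n)$.
Consequently the derivative of $\arcsin\sqrt{\tilde P_n}$ is at most $\sqrt{8c}+o(1)$ in modulus.
Lemma \ref{L:short} gives $P_n(0)\to1$.
Integrating over $\theta$ and then letting $\eta\to0$, we obtain
\begin{align*}
\liminf\arcsin\sqrt{P_n(a)}\ge\frac\pi2-\sqrt{8c}\,a>0.
\end{align*}

The strong converse of quantum Stein's lemma \cite{ON} states that if $0\le T_n\le I$ and $\liminf\Tr\tau^{\otimes n}T_n>0$, then $\limsup\frac{-1}n\log\Tr\rho^{\otimes n}T_n\le D(\tau\|\rho)$.
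We apply it to the POVM element of the overflow event, with $\tau={\rm diag}(\bq)$ and $\rho=\av_p$.
It bounds the overflow exponent of $p$ by $D(\bq\|\bp)$.

Finally, the vectors $\bq$ used above are dense in $\{\delta_R\le a_c\}$.
Indeed, given $H(\bq')\ge R$ and $\Theta(\bq,\bq')\le a_c$, mix both vectors with a small amount of the uniform distribution.
This makes the entries positive and $H(\bq')>R$, without increasing the angle.
Then move $\bq$ slightly toward $\bq'$.
Since $\bp$ has positive entries, $D(\cdot\|\bp)$ is continuous, and the theorem follows.\qed

\subsection{Proof of Corollary \ref{C1}}
Let $n\eta_n\to\infty$.
Replacing $\eta_n$ by $\min\{\eta_n,n^{-1/2}\}$, we may assume $\eta_n\to0$.
Theorem \ref{T3} with $r_n=C\sqrt{n/\eta_n}$ and a large $C$ gives the required code.

Otherwise $n\eta_n\le c$ along a subsequence, for some finite $c$.
The proof of Theorem \ref{T2} applies to that subsequence and bounds the exponent by $E_c(R,\bp)$.
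Moving the minimizer of $E_\infty(R,\bp)$ slightly toward $\bp$ strictly decreases $D(\cdot\|\bp)$, by convexity.
Hence $E_c(R,\bp)<E_\infty(R,\bp)$.\qed

\subsection{Proof of Theorem \ref{T4}}
We first choose the least favorable direction.
Write $\rho=\av_p$, $W=W(p)$, $A=-\log\rho$ and $A_x=\langle\psi_x|A|\psi_x\rangle$, and put
\begin{align*}
\Delta:=\rho A-\Ex_x\,A_x|\psi_x\rangle\langle\psi_x|.
\end{align*}
This operator is Hermitian and traceless, and $\Tr A\Delta=W$.
Moreover $\Tr K\Delta=\Ex_x\langle(A-A_x)\psi_x|K\psi_x\rangle$.
Since $(A-A_x)\psi_x$ is orthogonal to $\psi_x$, the Cauchy--Schwarz inequality gives $|\Tr K\Delta|^2\le WQ(K)$.
Thus $\gamma\le W$.

Let $B$ be the Hermitian solution of $B\rho+\rho B=\Delta$.
Let $p_\theta$ be the source with vectors proportional to $(I+\theta B)\psi_x$ and weights proportional to $p(x)\|(I+\theta B)\psi_x\|^2$.
For small $\theta$ it is rigid and lies in $U$.
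Its average state $\rho_\theta$ has derivative $\Delta$ at $\theta=0$, so $h(\theta):=H(\rho_\theta)$ satisfies $h'(0)=W$.
Let $\gamma_\theta$ be the constant of Lemma \ref{L:info} for $p_\theta$ and $d\rho_\theta/d\theta$.
Fix $0<W'<W$ and $c'>c$.
By continuity, $h'>0$ and $\gamma_\theta\le h'(\theta)^2/W'$ on a closed interval around $0$.

For each $n$, the error $\epsilon_{n,p_\theta}$ is continuous in $\theta$.
The sets
$\{\theta\mid r_n^2\epsilon_{n,p_\theta}/n\le c'\text{ for all }n\ge N\}$
are therefore closed, and they cover this interval.
By Baire's theorem, one of them contains a compact interval ${\cal I}$ of positive length.

We now average over ${\cal I}$, as in the proof of the van Trees inequality.
Let $\phi$ be a compactly supported $C^1$ function on $\mathbb{R}$.
Since $u_n=(\ell_n-nh(\theta))/r_n$, Lemma \ref{L:info} gives
\begin{align*}
\left|\frac{d}{d\theta}\Ex_\theta\phi(u_n)+\frac{nh'(\theta)}{r_n}\Ex_\theta\phi'(u_n)\right|
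\le\frac n{r_n}\left(h'(\theta)\sqrt{\frac{8c'}{W'}\,\Ex_\theta\phi(u_n)^2}+o(1)\right)
\end{align*}
uniformly on ${\cal I}$.
Here the remainder is $o(n/r_n)$ because the error tends to zero uniformly.
The integral over ${\cal I}$ of the first term on the left is at most $2\|\phi\|_\infty=o(n/r_n)$ in modulus.
Let $\nu_n$ be the law of $u_n$ when $\theta$ is drawn from ${\cal I}$ with density proportional to $h'$.
Integration and Jensen's inequality yield
\begin{align}
\left|\int\phi'\,d\nu_n\right|\le\left(\frac{8c'}{W'}\int\phi^2\,d\nu_n\right)^{1/2}+o(1).\label{stein}
\end{align}

Lemma \ref{L:short} with $s=tr_n/2$ shows that $\nu_n((-\infty,-t])\to0$ for each $t>0$.
In case (a), dominated convergence gives $\nu_n((1,\infty))\to0$.
In case (b), Fatou's lemma gives $\limsup\int\min\{x_+,M\}\,d\nu_n\le1$ for each $M$.
In case (c), $\nu_n$ converges to the given law.
In all three cases a subsequence converges weakly to a probability $\nu$ on $[0,\infty)$.
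It is supported in $[0,1]$ in case (a), and has mean at most $1$ in case (b).

Huber's theorem \cite[Theorem 4.2]{Hub} states that $\sup_\phi(\int\phi'd\nu)^2/\int\phi^2d\nu$ is finite if and only if $\nu$ has an absolutely continuous density with finite Fisher information, and that the two quantities then coincide.
Write the density as $f^2$.
Then $f\in H^1(\mathbb{R})$ and the Fisher information is $4\int f'^2$, so (\ref{stein}) gives
\begin{align*}
c'\ge\frac{W'}{2}\int f'^2.
\end{align*}
The function $f$ is continuous and vanishes on $(-\infty,0]$.

In case (a), also $f(1)=0$, and Wirtinger's inequality gives $\int f'^2\ge\pi^2$.
In case (b), we use that the lowest Dirichlet eigenvalue of $-d^2/dx^2+tx$ on $(0,\infty)$ is $|z_1|t^{2/3}$.
Thus $\int f'^2\ge|z_1|t^{2/3}-t$, which equals $4|z_1|^3/27$ at $t=(2|z_1|/3)^3$.
Letting $c'\to c$ and $W'\to W$ proves all three statements.\qed

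\medskip
Theorem \ref{T5} is proven in Appendix \ref{D}.

\section{Discussion}\label{s6}
Formula (\ref{Ec}) expresses a speed limit.
The record of the length must turn through the angle $\pi/2$ to pass from ``certainly short'' to ``certainly long''.
An error $c/n$ allows it to turn only $\sqrt{8c}$ times as fast as the spectrum moves.
The code must therefore overflow with nonvanishing probability at every spectrum closer than $a_c$ to $\{H>R\}$.

The neighborhood in Theorem \ref{T4} is necessary.
For one fixed source, the encoder may simply test whether $nH(\lambda/n)\le nH(\av_p)+r_n/2$.
By (\ref{type}), its error on that source is smaller than any power of $n$ when, for example, $r_n=n^{3/4}$.
Theorem \ref{T5} shows that such tuning cannot make the error of a code that attains the entropy rate exponentially small.

The error criterion of \cite{HM} compares the input with the output conditioned on $\omega$.
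All our theorems remain true if the output is first averaged over $\omega$.
The direct parts follow from the concavity of the fidelity.
The converses use only (\ref{Qeps}), which holds for that criterion too, and the continuity of the error in the source.

Some questions remain open.
The code of Theorem \ref{T1} depends on $R$, and we do not claim that one code attains $E_c(R,\bp)$ for all $R$ at once.
Theorem \ref{T4} concerns rigid pure sources, and the constant in (\ref{err2}) may not be optimal near mixed sources.
We have not treated a nonvanishing error with redundancy of order $\sqrt n$.
Nor do we address the gap between the two bounds of \cite{HM} for families that are not unitarily invariant.

\section{Conclusion}
We have extended the optimal overflow exponent of Hayashi and Matsumoto to an exact trade-off with the error.
Their exponent is attainable with any error that decays more slowly than $1/n$.
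At error $c/n$ it is replaced by $E_c(R,\bp)$.
For sublinear redundancy, the optimal error is given by the Fisher information of the limiting length distribution.
Exponentially small error is impossible for every nontrivial pure source.

\appendix
\section{The Young index and the type}\label{A}
We use the following standard facts (see, e.g., \cite{CM}).
There are at most $(n+1)^{d-1}$ Young indices, and $\dim{\cal U}_\lambda\le(n+1)^{d(d-1)/2}$.
Hence $\sum_\lambda\dim{\cal U}_\lambda\le N_n$.
Also $\dim{\cal V}_\lambda\le e^{nH(\lambda/n)}$, and every weight of ${\cal U}_\lambda$ is majorized by $\lambda$.
These facts give the first inequality in (\ref{type}).

Let $\rho$ have spectrum $\bp$.
The type $\mu$ in an eigenbasis of $\rho$ commutes with $\lambda$, so both can be measured on $\rho^{\otimes n}$.
The distribution of $\mu$ is multinomial.
Put
\begin{align*}
Y:=-\sum_i\mu_i\log p_i,\qquad Z:=Y-nH(\lambda/n),\qquad\Lambda_k:=\sum_{i\le k}(\lambda_i-\mu_i).
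\end{align*}
Thus $Y$ is the observable $-\log\rho^{\otimes n}$ on the support of $\rho^{\otimes n}$.
The next lemma is a form of the Keyl--Werner estimate \cite{KW}.

\begin{lem}\label{L:Z}
Almost surely $\Lambda_k\ge0$ for all $k$, $\Lambda_k=0$ for $k\ge{\rm rank}\,\rho$, and
\begin{align}
Z=nD(\lambda/n\|\bp)+\sum_{k<{\rm rank}\,\rho}\Lambda_k\log\frac{p_k}{p_{k+1}}.\label{Z}
\end{align}
Moreover $\Prob\{Z\ge t\}\le N_ne^{-t}$.
In particular $\Ex Z^m=O(\log^mn)$ for each $m$, uniformly in $\rho$.
\end{lem}
\begin{proof}
The statements on $\Lambda_k$ follow from majorization, since $\mu_i=0$ for $i>{\rm rank}\,\rho$.
Summation by parts gives (\ref{Z}).
If the weight $\mu$ has multiplicity $m_{\lambda\mu}$ in ${\cal U}_\lambda$, the pair $(\lambda,\mu)$ has probability $m_{\lambda\mu}\dim{\cal V}_\lambda\,e^{-Y}\le m_{\lambda\mu}e^{-Z}$.
The multiplicities sum to at most $N_n$.
\end{proof}

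All terms in (\ref{Z}) are nonnegative, so the second inequality in (\ref{type}) follows.
The variable $Y$ is a sum of $n$ i.i.d.\ terms with mean $H(\rho)$, whose moments are bounded in terms of $d$.
Since $X=Y-Z+O(1)$, we have, uniformly in $\rho$,
\begin{align}
\Ex(X-Y)^2=O(\log^2n),\qquad\Ex(X-nH(\rho))^2=O(n),\qquad\Ex(X-nH(\rho))^4=O(n^2).\label{momX}
\end{align}

\section{Proof of (\ref{err1}) and (\ref{err2})}\label{B}
\begin{lem}\label{L:err}
Consider a code of the form described in Section \ref{s4}.
For arbitrary numbers $\kappa_\omega\ge0$, put $M_m(\omega):=\Tr\av_p^{\otimes n}(K_\omega-\kappa_\omega)^m$.
Then
\begin{align}
\epsilon_{n,p}\le\frac12\sum_\omega\Ex_\sigma\Var_\sigma(K_\omega)
+\frac12\sum_\omega\min\left\{M_2(\omega),\frac{4M_4(\omega)}{\kappa_\omega^2}\right\},\label{two}
\end{align}
where the second entry of the minimum is $+\infty$ if $\kappa_\omega=0$.
\end{lem}
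\begin{proof}
Fix $\sigma$ and $\omega$, drop the index, and put $a=\Tr\sigma K$ and $b=\Tr\sigma K^2$.
As computed in \cite{HM}, the fidelity between $\sigma$ and $K\sigma K/b$ is $\Tr(\sqrt\sigma K\sqrt\sigma)/\sqrt b=a/\sqrt b$.
The contribution to the error is therefore
\begin{align}
b-a\sqrt b=\tfrac12(b-a^2)+\tfrac12(\sqrt b-a)^2.\label{ab}
\end{align}
Let $y:=\Tr\sigma(K-\kappa)^2$.
Then $(\sqrt b-a)^2\le b-a^2\le y$.
If $y>\kappa^2/4$, this is at most $4y^2/\kappa^2$.
If $y\le\kappa^2/4$, then $\sqrt b+a\ge2a\ge\kappa$, so $(\sqrt b-a)^2\le y^2/\kappa^2$.
Use $y^2\le\Tr\sigma(K-\kappa)^4$ and average over $\sigma$.
\end{proof}

\emph{Proof of (\ref{err1}).}
All constants in this proof depend on $\alpha$ but not on the source.
Extend $\alpha$ so that it is constant in the direction $(1,\dots,1)$.
By symmetry, $\partial_k\alpha-\partial_{k+1}\alpha$ vanishes where $q_k=q_{k+1}$.
Hence, for $k<{\rm rank}\,\av_p$,
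\begin{align*}
|\partial_k\alpha(\bp)-\partial_{k+1}\alpha(\bp)|\le C(p_k-p_{k+1})\le C\log(p_k/p_{k+1}).
\end{align*}
Summation by parts and (\ref{Z}) give $|\nabla\alpha(\bp)\cdot(\lambda-\mu)|\le CZ$.
Pinsker's inequality and (\ref{Z}) give $\|\lambda/n-\bp\|_1^2\le2Z/n$.
By Taylor's formula,
\begin{align*}
\xi:=\alpha(\lambda/n)-\alpha(\bp)=\nabla\alpha(\bp)\cdot(\mu/n-\bp)+O(Z/n).
\end{align*}
Let $v(\bq)$ be the variance of $i\mapsto\partial_i\alpha(\bq)$ under $\bq$.
Lemma \ref{L:Z} now yields, uniformly in the source,
\begin{align*}
\Ex\xi^2\le\frac{v(\bp)+o(1)}n,\qquad\Ex\xi^4=O(n^{-2}).
\end{align*}

Consider the direction $\dot q_i=q_i(\partial_i\alpha-\sum_jq_j\partial_j\alpha)$.
It can be followed both ways within the simplex, even at the boundary.
Along it, $\alpha$ changes at the rate $v$, and the speed in the metric $\Theta$ is $\sqrt v/2$.
Thus (\ref{alpha}) implies $v\le2c$.
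It also follows that $v=0$ wherever $\alpha$ takes one of its extreme values $0$ and $\pi/2$.

Apply Lemma \ref{L:err} with $\kappa_0=\cos\alpha(\bp)$ and $\kappa_1=\sin\alpha(\bp)$.
Since $\sum_\omega(K_\omega-\kappa_\omega)^2\le\xi^2$, the first term of (\ref{two}) is at most $\Ex\xi^2/2\le(c+o(1))/n$.
Given $\eta>0$, compactness provides $\tau>0$ such that $v(\bp)\le\eta$ whenever $\min_\omega\kappa_\omega<\tau$.
For these sources the second term is at most $(\eta+o(1))/(2n)$.
For all other sources it is $O(\tau^{-2}n^{-2})$.
As $\eta$ is arbitrary, (\ref{err1}) follows.\qed

\medskip
\emph{Proof of (\ref{err2}).}
For a compactly supported Lipschitz function $F$ and integers $x,y$,
\begin{align}
\sum_{k\in\mathbb{Z}}\left(F\Bigl(\frac{k-x}r\Bigr)-F\Bigl(\frac{k-y}r\Bigr)\right)^2\le\frac{(x-y)^2}r\int F'^2.\label{shift}
\end{align}
Indeed, each term is at most $|x-y|/r$ times the integral of $F'^2$ over the corresponding interval, and almost every point lies in $|x-y|$ of these intervals.

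Write the variance as half the mean square difference of two independent copies.
Then (\ref{shift}) gives
\begin{align*}
\sum_k\Var_\sigma(K_k)\le\frac{\Var_\sigma(X)}{r\Gamma}\int f'^2.
\end{align*}
Since $\sigma$ is a product state and $Y$ is a sum of one-site observables, $\Ex_\sigma\Var_\sigma(Y)=nW(p)$.
By (\ref{momX}) and the triangle inequality, $\Ex_\sigma\Var_\sigma(X)\le(\sqrt{nW(p)}+O(\log n))^2$.
The first term of (\ref{two}) is therefore bounded by the right-hand side of (\ref{err2}).

It remains to show that the second term is $o(n/r^2)$.
Put $x_0:=\lceil nH(\av_p)\rceil$ and $\kappa_k:=\Gamma^{-1/2}f((k-x_0)/r)$.
Let $l$ be the Lipschitz constant of $f$, and fix $\tau>0$.

There are $O(r)$ values of $k$ with $f((k-x_0)/r)\ge\tau$.
For each of them $\kappa_k^2\ge\tau^2/\Gamma$, and $M_4(k)=O(n^2/r^6)$ by (\ref{momX}).
Together they contribute $O(n^2/(\tau^2r^4))$.

For the other $k$ we use $M_2(k)$.
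On the event $|X-x_0|\le\tau r/l$, both values of $f$ in $K_k-\kappa_k$ are below $2\tau$, so $f$ may be replaced by $\min\{f,2\tau\}$.
By (\ref{shift}) and (\ref{momX}), this event contributes $O(n/r^2)\int_{\{0<f<2\tau\}}f'^2$.
By (\ref{shift}) and the fourth moment in (\ref{momX}), its complement contributes $O(n^2/(\tau^2r^4))$.

All these bounds are uniform in $p$.
Since $n/r^2\to0$, letting $n\to\infty$ and then $\tau\to0$ completes the proof.\qed

\section{Proof of Lemmas \ref{L:short} and \ref{L:info}}\label{C}
\emph{Proof of Lemma \ref{L:short}.}
Write $H=H(\av_p)$, and call $\omega$ short if $\ell_n(\omega)\le nH-2s$.
The operator $\tau:=\sum_{\omega\ {\rm short}}{\bf D}_\omega(I_{\cH_\omega})$ has trace at most $e^{nH-2s}$.
For an input $\psi$, the operator $\tau_\psi:=\sum_{\omega\ {\rm short}}{\bf D}_\omega\circ{\bf E}_\omega(|\psi\rangle\langle\psi|)$ satisfies $\tau_\psi\le\tau$ and $\tau_\psi\le I$.
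Let $\Pi$ be the spectral projection of $\av_p^{\otimes n}$ for the eigenvalues at most $e^{-nH+s}$.
Then
\begin{align*}
\langle\psi|\tau_\psi|\psi\rangle\le2\langle\psi|\Pi\tau\Pi|\psi\rangle+2\|(I-\Pi)\psi\|^2.
\end{align*}
By Chebyshev's inequality, the average of the right-hand side is at most $2e^{-s}+2nV(\av_p)/s^2$.
By (\ref{Qeps}), the probability of a short outcome exceeds the average of the left-hand side by at most $2\epsilon_{n,p}$.\qed

\medskip
\emph{Proof of Lemma \ref{L:info}.}
The first step is a tensorization argument, analogous to that for the maximal correlation \cite{Wit}.
Equip the operators on $\cH$ with the inner product $(K,K'):=\Tr\rho K^*K'$.
Let $T$ map $K$ to the function $x\mapsto\langle\psi_x|K|\psi_x\rangle$ in $L^2(p)$, and put $G:=T^*T$.
Then $Q(K)=(K,(1-G)K)$, so that $0\le G\le1$ and $GI=I$.
By rigidity, the norm of $G$ on the orthogonal complement of $I$ is $1-g$ for some $g>0$.
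For $n$ systems, $Q_n(K)=(K,(1-G^{\otimes n})K)$.
Hence
\begin{align}
(\tilde K,\tilde K)\le Q_n(K)/g,\qquad\text{where }\tilde K:=K-(\Tr\rho^{\otimes n}K)I.\label{gap}
\end{align}

Put $S:=\Delta\rho^{-1}$.
Then $\Tr\Delta K=(S,K)$, and $S$ is orthogonal to $I$.
It follows that $\gamma=(S,(1-G)^{-1}S)$, with the inverse taken on the complement of $I$.
This formula shows that $\gamma$ is finite and continuous.

Let $\Delta_n$ be the derivative of $(\rho+\theta\Delta)^{\otimes n}$ at $\theta=0$.
Then $\Tr\Delta_nK=(S_n,K)$, where $S_n=\sum_iS^{(i)}$ and $S^{(i)}$ acts as $S$ on the $i$th site.
The operator $G^{\otimes n}$ acts as $G$ on each of the mutually orthogonal one-site subspaces containing the $S^{(i)}$.
Therefore $(S_n,(1-G^{\otimes n})^{-1}S_n)=n\gamma$, and
\begin{align}
|\Tr\Delta_nK|^2\le n\gamma\,Q_n(K).\label{tens}
\end{align}

Now write $\epsilon=\epsilon_{n,p}$, $\phi_j=\phi(\omega(j))$ and $L_j=c_jI+\tilde L_j$, where $c_j=\Tr\rho^{\otimes n}L_j$.
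Note that $|c_j|^2\le\Tr\rho^{\otimes n}L_j^*L_j$.
Since $\Delta_n$ is Hermitian and traceless, the derivative to be bounded is
\begin{align*}
\sum_j\phi_j\Tr\Delta_nL_j^*L_j
=2\,{\rm Re}\sum_j\phi_j\overline{c_j}\Tr\Delta_nL_j+\sum_j\phi_j\Tr\Delta_n\tilde L_j^*\tilde L_j.
\end{align*}
By the Cauchy--Schwarz inequality, (\ref{tens}) and (\ref{Qeps}), the first term is at most $2\sqrt{\Ex\phi^2}\sqrt{2n\gamma\epsilon}$ in modulus.

For the second term put $M:=\sum_j\tilde L_j^*\tilde L_j$.
We have $M\le2\sum_jL_j^*L_j+2\sum_j|c_j|^2I\le4I$.
By (\ref{gap}) and (\ref{Qeps}), $\Tr\rho^{\otimes n}M\le2\epsilon/g$.
If $\epsilon=0$, then $M=0$ and we are done.

Otherwise let $O:=\rho^{-1/2}\Delta\rho^{-1/2}$, $O_n:=\sum_iO^{(i)}$ and $\varrho:=\rho^{\otimes n}$, so that $\Delta_n=\sqrt\varrho\,O_n\sqrt\varrho$.
In the state $\varrho$, the observable $O_n$ is a sum of i.i.d.\ terms of mean zero.
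Hence $\Tr\varrho O_n^4\le3n^2\|O\|^4$.
For any $t>0$ we have $|O_n|\le t+O_n^4/t^3$.
Splitting $O_n$ into its positive and negative parts, we bound the modulus of the second term by
\begin{align*}
\|\phi\|_\infty\Tr\sqrt\varrho\,|O_n|\sqrt\varrho\,M
\le\|\phi\|_\infty\left(\frac{2\epsilon t}g+\frac{12n^2\|O\|^4}{t^3}\right).
\end{align*}
The choice $t=\|O\|\sqrt n\,\epsilon^{-1/4}$ proves the lemma with $C=(12+2/g)\|O\|$.\qed

\section{Proof of Theorem \ref{T5}}\label{D}
Every state is the average of a pure source.
Lemma \ref{L:short} and the hypothesis therefore show that $\ell_n/n\to H(\rho)$ in probability for every average state $\rho$.

Suppose that $\epsilon_{n,p}\le e^{-bn}$ along a subsequence, for some $b>0$.
We shall find a state $\rho'$ with $H(\rho')\ne H(\av_p)$ whose outcome distribution is asymptotically the same as that of $\av_p$ along this subsequence.
This is a contradiction.

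Let $\Phi\psi:=\sum_jL_j\psi\otimes|j\rangle$, which is an isometry.
For a word $z$ of $n$ signals, with product vector $\psi_z$, write
\begin{align*}
\Phi\psi_z=\psi_z\otimes k_z+w_z,\qquad k_z:=\sum_j\langle\psi_z|L_j|\psi_z\rangle\,|j\rangle.
\end{align*}
By (\ref{Qeps}), $\Ex\|w_z\|^2\le2e^{-bn}$ under $p^n$.
Given $z$, the distribution of $j$ differs from $(|\langle j|k_z\rangle|^2)_j$ by $\|w_z\|^2$ in $\ell^1$ norm.

\emph{Case 1: two distinct signals $u,v$ have overlap $s:=|\langle u|v\rangle|>0$.}
Let $q$ be obtained from $p$ by moving a weight $t$ from $u$ to $v$.
By strict concavity of the entropy, we can choose $t>0$ with $H(\av_q)\ne H(\av_p)$ and $1+t/p(v)\le e^{b/2}$.
Couple $p$ and $q$ so that the two letters are either equal or are $(u,v)$.
Take $n$ independent such pairs, and let $z^i$ use the $q$-letter in the first $i$ positions and the $p$-letter elsewhere.
The law of $z^i$ is at most $e^{bn/2}p^n$, so $\Ex\|w_{z^i}\|^2\le2e^{-bn/2}$.

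For consecutive words $z,z'$ we have $|\langle\psi_z|\psi_{z'}\rangle|\ge s$.
Since $\Phi$ is an isometry,
\begin{align*}
\langle\psi_z|\psi_{z'}\rangle\bigl(1-\langle k_z|k_{z'}\rangle\bigr)
=\langle\psi_z\otimes k_z|w_{z'}\rangle+\langle w_z|\Phi\psi_{z'}\rangle.
\end{align*}
It follows that $\|k_z-k_{z'}\|^2\le2(\|w_z\|+\|w_{z'}\|)/s$.
The distributions of $j$ given $z$ and given $z'$ differ in $\ell^1$ norm by at most $2\|k_z-k_{z'}\|+\|w_z\|^2+\|w_{z'}\|^2$.
Summing over the $n$ steps and averaging gives $\|\Prob_{n,p}-\Prob_{n,q}\|_1=O(ne^{-bn/8})$.
We take $\rho'=\av_q$.

\emph{Case 2: the signals are mutually orthogonal.}
Choose two of them, $u$ and $v$, and put $\rho':=\av_p+t(|u\rangle\langle v|+|v\rangle\langle u|)$.
For small $t>0$ this is a state, $\rho'\le e^{b/2}\av_p$, and $H(\rho')<H(\av_p)$.
Let
\begin{align*}
L_j^0:=\sum_z\langle j|k_z\rangle\,|\psi_z\rangle\langle\psi_z|.
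\end{align*}
The sum $\sum_j\Tr\rho^{\otimes n}(L_j-L_j^0)^*(L_j-L_j^0)$ equals $\Ex\|w_z\|^2\le2e^{-bn}$ for $\rho=\av_p$.
Hence it is at most $2e^{-bn/2}$ for $\rho=\rho'$.
The two states have the same diagonal in the signal basis, so $\Tr\rho^{\otimes n}(L_j^0)^*L_j^0$ is the same for both.
By the triangle inequality, the two distributions of $j$ have Hellinger distance $O(e^{-bn/4})$.
The same then holds for the outcome $\omega(j)$.\qed

\begin{thebibliography}{99}
\bibitem{Sch} B. Schumacher, Phys. Rev. A {\bf 51}, 2738 (1995); R. Jozsa and B. Schumacher, J. Mod. Opt. {\bf 41}, 2343 (1994).
\bibitem{JH} R. Jozsa, M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. Lett. {\bf 81}, 1714 (1998).
\bibitem{HM} M. Hayashi and K. Matsumoto, ``Quantum universal variable-length source coding,'' Phys. Rev. A {\bf 66}, 022311 (2002).
\bibitem{HM2} M. Hayashi and K. Matsumoto, Quantum Inf. Comput. {\bf 2}, 519 (2002), arXiv:quant-ph/0209124.
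\bibitem{JP} R. Jozsa and S. Presnell, ``Universal quantum information compression and degrees of prior knowledge,'' arXiv:quant-ph/0210196.
\bibitem{BHL} C. H. Bennett, A. W. Harrow, and S. Lloyd, ``Universal quantum data compression via gentle tomography,'' arXiv:quant-ph/0403078.
\bibitem{BL} B. Bergh and N. LaRacuente, ``Maximally universal quantum protocols,'' arXiv:2612.39635.
\bibitem{KW} M. Keyl and R. F. Werner, Phys. Rev. A {\bf 64}, 052311 (2001).
\bibitem{LS} S. Lloyd and J.-J. E. Slotine, Phys. Rev. A {\bf 62}, 012307 (2000).
\bibitem{AR} S. Aaronson and G. N. Rothblum, ``Gentle measurement of quantum states and differential privacy,'' arXiv:1904.08747.
\bibitem{BJS} C. Butucea, J. Johannes, and H. Stein, ``Sample-optimal learning of quantum states using gentle measurements,'' arXiv:2505.24587.
\bibitem{SKU} T. Shitara, Y. Kuramochi, and M. Ueda, ``Tradeoff relation between information and disturbance in quantum measurement,'' arXiv:1505.01320.
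\bibitem{GDWB} W. G\'orecki, R. Demkowicz-Dobrza\'nski, H. M. Wiseman, and D. W. Berry, ``$\pi$-corrected Heisenberg limit,'' arXiv:1907.05428.
\bibitem{BHZW} D. W. Berry, M. J. W. Hall, M. Zwierz, and H. M. Wiseman, ``Optimal Heisenberg-style bounds for the average performance of arbitrary phase estimates,'' arXiv:1209.3547.
\bibitem{H02} M. Hayashi, Phys. Rev. A {\bf 66}, 032321 (2002).
\bibitem{ON} T. Ogawa and H. Nagaoka, IEEE Trans. Inf. Theory {\bf 46}, 2428 (2000).
\bibitem{Hub} P. J. Huber, {\it Robust Statistics} (Wiley, New York, 1981), Sec.~4.4.
\bibitem{CM} M. Christandl and G. Mitchison, Commun. Math. Phys. {\bf 261}, 789 (2006).
\bibitem{Wit} H. S. Witsenhausen, SIAM J. Appl. Math. {\bf 28}, 100 (1975).
\end{thebibliography}
\end{document}
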